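# Sharp laws for long strange segments and ruin probabilities of moving averages

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ghosh and Samorodnitsky bounded, on the logarithmic scale, the waiting time for a long strange segment of a light-tailed moving average. We close the gap between their bounds when the innovations have only some exponential moments. In some short-memory cases this needs a tail condition, which we show cannot be dropped. For half-lines we go beyond the logarithmic scale. Under short and long memory we prove an exponential limit law with its exact constant and exact second-order strong laws. We also find the exact asymptotics of the ruin probability under long memory.

## 1. Setting and known results

Let $Z,Z_j$ be i.i.d. centred vectors in $\mathbb R^d$, with $\Lambda(t)=\log Ee^{t\cdot Z}$ finite near $0$. Put $X_n=\sum_i\phi_iZ_{n-i}$. For an integer segment $I=(k,l]$ let $S_I=\sum_{n\in I}X_n$, and let $S_n=S_{(0,n]}$.

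Given Borel sets $A_n$, call $I$ *strange* if $S_I\in A_{|I|}$. Let $R_m$ be the length of the longest strange segment in $(0,m]$, and let $T_r=\min\{m:R_m\ge r\}$. We consider two classes of coefficients.

* **(SM)** $\sum|\phi_i|<\infty$ and $\sum\phi_i=1$. Put $\Psi_n=1$, $H=1/2$ and $\Phi(k)=\sum_{i\le k}\phi_i$.
* **(LM)** $\phi_{\pm n}/\psi(n)\to p_\pm\ge0$ with $p_++p_-=1$, where $\psi>0$ is regularly varying of index $-\alpha$, $1/2<\alpha\le1$, and $\Psi_n=\sum_{i=1}^n\psi(i)\to\infty$. Put $H=3/2-\alpha$.

Under (SM), or if $\alpha=1$, let $g=\mathbf 1_{[0,1]}$. Otherwise let $g(y)=\Gamma(1-y)-\Gamma(-y)$, where $\Gamma(y)=p_+y_+^{1-\alpha}-p_-y_-^{1-\alpha}$. Put $\Lambda_g(t)=\int\Lambda(g(y)t)\,dy$. The Legendre transforms of $\Lambda,\Lambda_g$ are written $\Lambda^*,\Lambda_g^*$.

Ghosh and Samorodnitsky [GS10] take $A_n=a_nA$ in eight regimes, labelled S under (SM) and R under (LM):

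* S1, R1: $a_n=n\Psi_n$.
* S2, R2: the same, with $\Lambda$ finite everywhere.
* S3, R3: $\sqrt{n\log n}\,\Psi_n\ll a_n\ll n\Psi_n$.
* S4, R4: $a_n\gg n\Psi_n$, with $\Lambda$ regularly varying.

In each regime, by [GS09], $S_n/a_n$ satisfies large deviation lower and upper bounds with rate functions $\mathcal I_l,\mathcal I_u$ and an increasing speed $b_n\gg\log n$. In S1 and R1, $b_n=n$, $\mathcal I_l=\Lambda_g^*$, and $\mathcal I_u$ is a restricted Legendre transform. The main theorem on strange segments [GS10, Theorem 2.3] states that almost surely
$$I_*\le\liminf_r\frac{\log T_r}{b_r}\le\limsup_r\frac{\log T_r}{b_r}\le I^*,\qquad I_*=\inf_{\bar A}\mathcal I_u.\tag{1}$$
In six regimes $I^*=\inf_{A^\circ}\mathcal I_l$. In S1 and R1 the infimum runs only over points sufficiently far from $A^c$, and the bounds need not match even for half-lines.

Finer results are known for i.i.d. sequences: limit distributions [KT75, AGW90, KW14] and second-order strong laws [DDL86]. For moving averages, Chakrabarty and Samorodnitsky [CS23, CS24] found the asymptotics of $P(S_n\ge\varepsilon n)$ and described the cluster of deviations conditionally on that event. Their long-memory cluster theorem assumes a smooth density and Gaussian moments up to an order depending on $\alpha$. These results concern one cluster, not the waiting time for it.

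For ruin under long memory, logarithmic asymptotics appear in [GS10] and, for a related nonstationary model, in [BM08]. Exact asymptotics are known for Gaussian processes [HP04, D05].

## 2. New results

**Theorem 1.**

(a) *Suppose $\sum|\phi_i|^{2-\eta}<\infty$ for some $\eta\in(0,1]$, as holds under (SM) and (LM). Let the $A_n$ be arbitrary Borel sets, fix $B>0$, and put*
$$\pi_n=P(S_n\in A_n),\qquad \pi_n^-=P(\operatorname{dist}(S_n,A_n^c)>n^{-B}).$$
*There is a constant $C$ such that almost surely, for all large $r$,*
$$\inf_{n\ge r}\frac1{n^2\pi_n}\le T_r\le\inf_{n\ge r}\frac{(n+\log(1/\pi_n^-))^C}{\pi_n^-}.$$
*In particular, (1) holds with $I^*=\inf_{A^\circ}\mathcal I_l$ in all eight regimes.*

(b) *In R1, (1) holds with $I_*=\inf_{\bar A}\Lambda_g^*$ and $I^*=\inf_{A^\circ}\Lambda_g^*$.*

(c) *In S1, list as $c_1,c_2,\dots$, with multiplicity, those numbers $\Phi(k)$ and $1-\Phi(k)$, $k\in\mathbb Z$, that lie outside $[0,1]$. If there are any, assume that $Z/n$ satisfies a large deviation principle with speed $n$ and rate $h$. Let $\mathcal I$ be the lower semicontinuous envelope of*
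$$\mathcal I_0(y)=\inf_{k\ge0,\;z_1,\dots,z_k}\Big\{\Lambda^*\Big(y-\sum_{j\le k}c_jz_j\Big)+\sum_{j\le k}h(z_j)\Big\}.$$
*Then (1) holds with $I_*=\inf_{\bar A}\mathcal I$ and $I^*=\inf_{A^\circ}\mathcal I$. Without the assumption on $Z/n$, the limit of $r^{-1}\log T_r$ can fail to exist for a half-line.*

For example, take $X_n=2Z_n-Z_{n-1}$ with standard Laplace innovations, and $A=(x,\infty)$ with $x>4/3$. Then $r^{-1}\log T_r\to x/2-\log(4/3)$, which is strictly less than $\Lambda^*(x)$.

For the sharp results, let $d=1$ and $EZ^2=1$. Assume (SM), or (LM) with $\alpha<1$. Let $A_n=(a_n,\infty)$, where $a_n>0$ and
$$n(a_{n+1}/a_n-1)\to\omega>H,\qquad a_n/(n\Psi_n)\to x\in[0,\infty).$$
If $x>0$, assume that $\Lambda$ is finite everywhere. There are three cases.

1. (LM) holds.
2. (SM) holds and $x=0$.
3. (SM) holds and $x>0$. Here assume also that $Z$ is nonlattice and $x<\operatorname{ess\,sup}Z$.

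The classical choice $a_n=\varepsilon n$ falls under Case 1 or Case 3. Let $\sigma_n^2=\operatorname{Var}S_n$ and $K_n(\theta)=\log Ee^{\theta S_n}$. Define $\tau\ge0$ and, for large $n$, $\theta_n$ and $J_n$ by
$$\Lambda_g'(\tau)=x,\qquad K_n'(\theta_n)=a_n,\qquad J_n=\theta_na_n-K_n(\theta_n).$$
Let $\Delta_n=\min\{k:\theta_n\sigma_k\ge1\}$ in Cases 1 and 2, and $\Delta_n=1$ in Case 3.

Write $B_H$ for standard fractional Brownian motion. Pickands' constant is
$$\mathcal H=\lim_{T\to\infty}T^{-1}E\sup_{0\le t\le T}e^{\sqrt2B_H(t)-t^{2H}}.$$
In Case 1 put
$$\mathcal C=\Big(\frac{\Lambda''(\tau p_+)+\Lambda''(\tau p_-)}2\Big)^{1/(2H)}\mathcal H.$$
In Cases 2 and 3 put
$$\mathcal C=\lim_{T\to\infty}\frac{\mathcal E(T)}T,\qquad \mathcal E(T)=E\sup_{0\le t<T,\;s\le t}e^{Y(s,t)},\tag{2}$$
with $Y$ as follows. In Case 2, for independent two-sided Brownian motions $B^0,B^1$,
$$Y(s,t)=B^1(t)-B^0(s)-\tfrac12(|s|+|t|)-(\omega-\tfrac12)(t-s).$$
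In Case 3, $s$ and $t$ are integers and $Y(s,t)=\tau(S^1_t-S^0_s-x(t-s))$. Here $S^i_0=0$ and $S^i_t-S^i_{t-1}=\sum_j\phi_{t-j}Z^i_j$. The $Z_j^i$ are independent, with the law of $Z$ exponentially tilted by $\tau\Phi(-j)$ if $i=1$ and by $\tau(1-\Phi(-j))$ if $i=0$.

**Theorem 2.** *The constant $\mathcal C$ exists and lies in $(0,\infty)$. Put*
$$\lambda_r=\frac{\mathcal C\,e^{-J_r}}{\Delta_r\theta_r\sqrt{2\pi K_r''(\theta_r)}},\qquad \nu=2(\omega-H),\qquad\chi=\frac12+\frac1\nu-\frac1{2H}.$$

(a) *$P(\lambda_rT_r>t)\to e^{-t}$ for every $t>0$.*

(b) *Almost surely,*
$$\liminf_r\frac{\log T_r-J_r}{\log J_r}=\chi-1,\qquad\limsup_r\frac{\log T_r-J_r}{\log J_r}=\chi,$$
$$\liminf_m\frac{J_{R_m}-\log m}{\log\log m}=-\chi,\qquad\limsup_m\frac{J_{R_m}-\log m}{\log\log m}=1-\chi.$$

(c) *If $x=0$ and $r(m)=\min\{r:m\lambda_r\le1\}$, then for every real $y$,*
$$P\big(\nu(\log m)(R_m/r(m)-1)\le y\big)\to\exp(-e^{-y}).$$

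**Theorem 3.** *Let $d=1$, $EZ^2=1$ and $\mu>0$, and assume (LM) with $\alpha<1$. Put*
$$D(u)=\min_n\sup_\theta\{\theta(u+\mu n)-K_n(\theta)\},\qquad n_u=\Big\lfloor\frac{Hu}{\mu(1-H)}\Big\rfloor,$$
*and $\Delta(u)=\min\{k:\sigma_k\ge H\sigma_{n_u}^2/(\mu n_u)\}$. As $u\to\infty$,*
$$P\Big(\sup_n(S_n-\mu n)>u\Big)\sim\frac{\mathcal H}{2^{1+1/(2H)}\sqrt{H(1-H)}}\;\frac{n_u}{\Delta(u)D(u)}\;e^{-D(u)}.$$

Under long memory these theorems need no density, nonlattice or moment-matching condition. To my knowledge, Theorems 2 and 3 are new for dependent non-Gaussian moving averages. Theorem 2 does not cover general sets, $\alpha=1$, S4 and R4, or $x>0$ with $\Lambda$ not everywhere finite. There we prove only Theorem 1.

The proofs adapt Pickands' double-sum method [P69] to likelihood ratios, in the spirit of [SY00, KW14]. The idea of splitting off outlying weights in Theorem 1(c) comes from [MNP07]. Below, $c$ and $C$ denote positive constants that may change.

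## 3. The weights

Write $S_I=w_I\cdot Z=\sum_jw_I(j)Z_j$, where $w_I(j)=\sum_{n\in I}\phi_{n-j}$. Put $w_n=w_{(0,n]}$ and $g_n(y)=w_n(\lceil ny\rceil)/\Psi_n$. The norm $\|\cdot\|$ is that of $\ell^2$.

**(W1)** The $g_n$ are uniformly bounded and converge to $g$ in $L^2$. Under (SM) they also converge in $L^1$. Under (LM), $-o(1)\le g_n\le\max g+o(1)$, and the convergence is uniform if $\alpha<1$.

Under (SM), this follows by approximating $\phi$ in $\ell^1$ by finitely supported sequences. Under (LM), Karamata's theorem gives bounded a.e. convergence on compact sets, uniform if $\alpha<1$. Potter's bounds give $|g_n(y)|\le C|y|^{-\alpha+\varepsilon}$ for $|y|\ge2$. For $\alpha=1$, a sum of $n$ consecutive coefficients with indices in $[-2n,2n]$ lies between $-o(\Psi_n)$ and $(1+o(1))\Psi_{2n}\sim\Psi_n$. Any other such sum is $O(n\psi(n))=o(\Psi_n)$.

In the setting of Theorems 2 and 3 we need four more facts. The first two follow from (W1) and Potter's bounds.

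**(W2)** $\|w_n\|_\infty\le C\Psi_n$ and $\sigma_n^2=\|w_n\|^2\sim n\Psi_n^2\int g^2$. Thus $\sigma_n$ is regularly varying of index $H$, and $\sigma_m/\sigma_n\le C(m/n)^{1/4}$ for $m\le n$.

**(W3)** $\sup_m\sigma_m^{-2}\sum_{|j|>Bm}w_m(j)^2\to0$ as $B\to\infty$.

**(W4)** Let $r$ be large. If $I,I'$ have lengths in $[r,2r]$ and right endpoints at distance $k\ge1$, then $\|w_I-w_{I'}\|\ge c\sigma_{\min(k,r)}$.

To prove this, let $k'$ be the larger of the two distances between corresponding endpoints, and argue along subsequences.

* If $k'/r\to0$, the difference consists of two end pieces whose inner product is $o(\sigma_{k'}^2)$ by (W3).
* If $k'/r\to\infty$, then $\langle w_I,w_{I'}\rangle=o(\sigma_r^2)$ by (W3).
* Otherwise, by regular variation, $\|w_I-w_{I'}\|^2/\sigma_r^2$ converges along a subsequence to the variance of the difference of two distinct increments of $B_H$. This variance is positive.

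**(W5)** Let $\bar\gamma(n)=\sum_j|\phi_j\phi_{j+n}|$ and $\gamma(n)=\sum_j\phi_j\phi_{j+n}$. Under (SM), $\bar\gamma$ is summable. Under (LM), a Riemann sum and Potter's bounds give $\bar\gamma(n)\sim\gamma(n)\sim cn\psi(n)^2$. Karamata's theorem then gives
$$\gamma(n)\sim H(2H-1)\sigma_n^2/n^2,\qquad\sigma_{n+1}^2-\sigma_n^2\sim2H\sigma_n^2/n.$$

## 4. Proof of Theorem 1

**Truncation.** For $N\ge2$, keep only the coefficients with $|\phi_i|>N^{-(2B+6)/\eta}$, and denote the resulting sums by $S'_I$. At most $N^C$ coefficients are kept, and the others have $\ell^2$ norm at most $CN^{-B-3}$. The variables $f\cdot Z$ with $\|f\|\le1$ have uniformly exponential tails. Hence
$$P(|S_I-S'_I|>N^{-B}/2)\le Ce^{-cN^2}\qquad(|I|\le2N).\tag{3}$$

**(a)** Let $T^{(n)}$ be the first right endpoint of a strange segment of length exactly $n$ in $(0,\infty)$. Then $T_r=\inf_{n\ge r}T^{(n)}$. Since $P(T^{(n)}\le m)\le m\pi_n$, the lower bound follows from Borel–Cantelli.

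For the upper bound assume $\pi_n^->0$, and take $N=n+\log(1/\pi_n^-)$. For large $n$, by (3), the event
$$\operatorname{dist}(S'_{(l,l+n]},A_n^c)>n^{-B}/2$$
has probability at least $\pi_n^-/2$. It depends on the innovations indexed by $l+U$, for a set $U$ with $|U|\le N^C$.

Each translate of $U$ meets at most $|U|^2$ translates. So among $m=\lceil2N|U|^2/\pi_n^-\rceil$ consecutive values of $l$ we can greedily choose at least $2N/\pi_n^-$ with disjoint translates. The corresponding events are independent, and therefore
$$P(T^{(n)}>m+n)\le e^{-N}+Cme^{-cN^2}.$$
This is summable in $n$, which proves the upper bound.

Finally let $A_n=a_nA$. For large $n$, $\pi_n^-$ is at least the probability that $S_n/a_n$ lies in any fixed ball with closure in $A^\circ$. Since $b_n$ increases and $b_n\gg\log n$, any large deviation bounds for $S_n/a_n$ yield (1) with the corresponding infima over $\bar A$ and $A^\circ$. It remains to prove matching bounds.

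**(b)** The lower bound with rate $\Lambda_g^*$ is that of [GS09]. Suppose $\Lambda_g(t)<\infty$. By convexity, $ct$ is interior to $\{\Lambda<\infty\}$ for $0\le c<\max g$. By (W1), the points $(1-\varepsilon)g_n(y)t$ eventually lie in a compact segment of that interior, on which $|\nabla\Lambda(z)|\le C|z|$. So
$$n^{-1}\log Ee^{(1-\varepsilon)t\cdot S_n/\Psi_n}\to\Lambda_g((1-\varepsilon)t)\le(1-\varepsilon)\Lambda_g(t).$$
Chebyshev's inequality and exponential tightness give the upper bound with rate $(1-\varepsilon)\Lambda_g^*$. Let $\varepsilon\to0$.

**(c)** We have $w_n(n-k)\to\Phi(k)$ and $w_n(-k)\to1-\Phi(k)$. The $c_j$ can accumulate only at $0$ and $1$. Write $S_n=O_n+S_n^\circ$, where $O_n$ contains the terms corresponding to $c_1,\dots,c_k$. The two parts are independent. By exponential equivalence and contraction, $O_n/n$ satisfies the large deviation principle with rate
$$y\mapsto\inf\Big\{\sum_{j\le k} h(z_j):\sum_{j\le k} c_jz_j=y\Big\}.$$

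*Lower bound.* Take a ball around a point $y$ with $\Lambda^*(y)<\infty$. By Cramér's theorem there are $n_0$ and $C_0$ such that, with probability at least $e^{-n_0(\Lambda^*(y)+\varepsilon)}$, the vectors $Z_1,\dots,Z_{n_0}$ are bounded by $C_0$ and have their average in the ball.

Concatenate such blocks over $(0,n]$, omitting boundedly many indices at each end. On this event the weighted and unweighted sums differ by $o(n)$, by (W1). The remaining terms are independent of the event and have variance $O(n)$. Thus $S_n^\circ/n$ satisfies the lower bound with rate $\Lambda^*$. As $k$ is arbitrary, $S_n/n$ satisfies it with rate $\mathcal I_0$, and hence with rate $\mathcal I$.

*Upper bound.* Given $\varepsilon$, choose $k$ so that all weights of $S_n^\circ$ eventually lie in $[-\varepsilon,1+\varepsilon]$. The argument of (b) applies to every $t$ with $\Lambda(t)<\infty$ and $|t|\le c/\varepsilon$. It gives the upper bound for $S_n^\circ/n$ with rate
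$$(1-\varepsilon)\sup_{|t|\le c/\varepsilon}\{t\cdot y-\Lambda(t)\}=(1-\varepsilon)\inf_{y'}\{\Lambda^*(y')+c|y-y'|/\varepsilon\},$$
where the equality is convex duality. By independence and exponential tightness, $S_n/n$ satisfies the upper bound with rate
$$(1-\varepsilon)\inf_{y'}\{\mathcal I_0(y')+c|y-y'|/\varepsilon\}.$$
These continuous functions increase to $\mathcal I$ as $\varepsilon\downarrow0$. This gives the bound with $\mathcal I$ on compact sets, and then on closed sets.

*Counterexample.* Let $X_n=2Z_n-Z_{n-1}$ and $P(Z=k!)=P(Z=-k!)=ce^{-k!}$ for $k\ge1$. Then $\Lambda^*(x)/x\to1$ as $x\to\infty$. Take $A=(x,\infty)$ with $\Lambda^*(x)>x/2$.

For $n=\lfloor2k!/(x+\varepsilon)\rfloor$, the event $Z_n=k!$ gives $\pi_n^-\ge ce^{-k!}$. So $\liminf r^{-1}\log T_r\le x/2$ by (a).

Now let $r=\lfloor\sqrt k\,k!\rfloor$ and fix a large $C_0$. For $r\le n\le C_0r$, the probability $P(|Z|>\varepsilon n)$ is superexponentially small, so $\pi_n\le e^{-n(\Lambda^*(x)-o(1))}$. For larger $n$ we have $\pi_n\le e^{-cn}$. So $\limsup r^{-1}\log T_r\ge\Lambda^*(x)$. ∎

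## 5. Estimates under exponential tilting

From now on $d=1$. Fix a compact interval $\Theta$ around $0$, interior to $\{\Lambda<\infty\}$. Call $v\in\ell^2$ *admissible* if its entries lie in $\Theta$, and put
$$K(v)=\sum_j\Lambda(v_j),\qquad L(v)=v\cdot Z-K(v),\qquad dP_v=e^{L(v)}dP.$$
Under $P_v$ the $Z_j$ are independent, with means $\Lambda'(v_j)$ and variances $\Lambda''(v_j)\in[c,C]$. Write $\tilde Z$ for $Z$ centred under the measure in use. Uniformly in $v$,
$$E_ve^{f\cdot\tilde Z}\le e^{C\|f\|^2}\ \text{ if }\|f\|_\infty\le c,\qquad E_v|f\cdot\tilde Z|^8\le C\|f\|^8.\tag{4}$$

**Lemma 4.** *Let $N$ be the maximum of finitely many variables $|f_k\cdot\tilde Z|$, and let $F\ge0$ be convex and nondecreasing. For all $y$,*
$$E_v\big[F(N);\,v\cdot\tilde Z\in[y,y+1]\big]\le\frac{C\,E_vF(2N)}{1+\|v\|}.$$

*Proof.* Split the indices into two sets, each carrying at least $\|v\|^2/2-C$ of $\sum v_j^2$. By Berry–Esseen, each of the two parts of $v\cdot\tilde Z$ falls in any unit interval with probability at most $C/(1+\|v\|)$.

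Let $N_1,N_2$ be the versions of $N$ using only one set. Then $F(N)\le\frac12(F(2N_1)+F(2N_2))$. For the term with $N_i$, condition on set $i$ and apply the interval bound to the other set. Finally, $E_vF(2N_i)\le E_vF(2N)$ by Jensen's inequality. ∎

For the rest of this section, $r\to\infty$, and $\theta>0$ satisfies $\theta\sigma_r\to\infty$ and $\theta\Psi_r\to\tau\ge0$. If $\tau>0$, we assume the hypotheses on $Z$ made in Section 2 for $x>0$. Either $\Delta\to\infty$ and $\theta\sigma_\Delta\to1$, or we are in Case 3 and $\Delta=1$. In both situations $\Delta=o(r)$. Choose $\Theta$ so that $\theta w_I$ is admissible for $|I|\le2r$ and large $r$.

A *cell* is a set of segments with lengths in $[r/2,2r]$ whose endpoints are within $B\Delta$ of the corresponding endpoints of an *anchor* segment $I_0$ in the set. Here $B$ is fixed, and constants may depend on it. By (W2), $\theta\|w_I-w_{I_0}\|\le C$ on a cell.

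**Lemma 5.** *For a cell, $N=\max_I\theta|(w_I-w_{I_0})\cdot\tilde Z|$ satisfies $E_ve^{4N}\le C$ for all admissible $v$ and large $r$.*

*Proof.* In Case 3 the cell has bounded size and $\Lambda$ is finite everywhere, so this is immediate. Otherwise, dyadic decomposition gives $N\le2\sum_{k\ge0}N_k$. Here $N_k$ is the maximum of $\theta|w_I\cdot\tilde Z|$ over at most $2^{k+2}$ segments of length at most $2B\Delta2^{-k}$. For these segments, (W2) gives
$$\theta\|w_I\|\le C2^{-k/4},\qquad\theta\|w_I\|_\infty\le C\min(2^{-k/4},\Delta^{-1/2}).$$
Take weights $\epsilon_k=c(k+1)^{-2}$ with sum $1$. Then (4) applies to $8\theta w_I/\epsilon_k$ for large $r$, uniformly in $k$. By Hölder's inequality,
$$E_ve^{4N}\le\prod_k\big(2^{k+3}\exp(C2^{-k/2}\epsilon_k^{-2})\big)^{\epsilon_k}\le C.\qquad∎$$

**Lemma 6.** *Take two cells with anchors $I_0,I_0'$ and parameters $\theta\sim\theta'$. Put $v=\theta w_{I_0}$ and $v'=\theta'w_{I_0'}$. Let $G=\{\max_IL(\theta w_I)>\beta\}$ for the first cell, and define $G'$ with $\theta',\beta'$ for the second. Then*
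$$P(G\cap G')\le\frac C{1+\|v\|}\exp\Big(-\frac{\beta+\beta'}2-c\|v-v'\|^2\Big).$$

*Proof.* Put $\bar v=(v+v')/2$ and $\rho=\|v-v'\|$, and work under $P_{\bar v}$. Convexity of $K$ gives
$$L(\theta w_I)-L(v)\le N+\langle\theta w_I-v,\Lambda'(\bar v)-\Lambda'(v)\rangle\le N+C\rho,$$
and likewise for the second cell. Since $\Lambda''\ge c$,
$$L(\bar v)\ge\tfrac12(L(v)+L(v'))+c\rho^2.$$
Put $y=(\beta+\beta')/2+c\rho^2-C\rho$, $V=L(\bar v)-y$ and $\bar N=(N+N')/2$. On $G\cap G'$ we have $V>-\bar N$, and hence $e^{-V}\le e^{-|V|}e^{2\bar N}$. Therefore
$$P(G\cap G')\le e^{-y}E_{\bar v}\big[e^{-|V|}(e^{2N}+e^{2N'})\big]\le\frac{Ce^{-y}}{1+\|\bar v\|},$$
by Lemmas 4 and 5, summing over unit intervals for $V$. Now use $1+\|v\|\le(1+\rho)(1+\|\bar v\|)$ and decrease $c$. ∎

**Lemma 7.** *Let $v=\theta w_r$, $J=E_vL(v)$ and $\varsigma^2=\operatorname{Var}_vL(v)$. Take a cell anchored at $(0,r]$ and thresholds $\beta_I\ge J-C$. Suppose that*
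$$M=\max_I\{L(\theta w_I)-L(v)-\beta_I+J\}$$
*converges in law under $P_v$ to a finite variable $M_\infty$. Then*
$$P\big(L(\theta w_I)>\beta_I\text{ for some }I\big)\sim\frac{e^{-J}}{\varsigma\sqrt{2\pi}}\,Ee^{M_\infty}.$$

*Proof.* With $V=v\cdot\tilde Z$, the probability equals $e^{-J}E_v[e^{-V};V+M>0]$.

*Separating the endpoints.* Let $U$ be the set of indices within $\sqrt{r\Delta}$ of $0$ or $r$. Split $V=V_{\rm in}+V_{\rm out}$ according to $U$. Then
$$\operatorname{Var}_vV_{\rm in}\le C\sqrt{r\Delta}\,\theta^2\Psi_r^2=o(\varsigma^2).$$
Define $M_{\rm in}$ by setting $\tilde Z_j=0$ off $U$. Then $|M-M_{\rm in}|\le N_{\rm out}$, where $N_{\rm out}$ is the maximum in Lemma 5 using only indices off $U$.

By (W3), the variances of the variables in that maximum tend to $0$ uniformly. By (4) and (W2),
$$E_v|\theta w_I\cdot\tilde Z|^8\le C(|I|/\Delta)^2\qquad(|I|\le2B\Delta),\tag{5}$$
and this persists when coordinates are deleted. Kolmogorov's tightness criterion, needed only when $\Delta\to\infty$, gives $N_{\rm out}\to0$ in probability. Lemma 5 and Jensen's inequality then give $E_vN_{\rm out}\to0$.

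*A local limit theorem.* We claim that for $y_r=o(\varsigma)$ and fixed $y<y'$,
$$\varsigma P_v(V_{\rm out}-y_r\in[y,y'])\to(y'-y)/\sqrt{2\pi}.\tag{6}$$
If $\tau=0$, the Berry–Esseen error is $O(\|v\|_\infty/\varsigma)=o(1/\varsigma)$, and (6) follows.

Suppose $\tau>0$, so that $\varsigma^2\asymp r$. Let $\varphi_r$ be the characteristic function of $V_{\rm out}$. Taylor expansion gives $\varphi_r(\xi/\varsigma)\to e^{-\xi^2/2}$, and $|\varphi_r(\xi)|\le e^{-c\varsigma^2\xi^2}$ for $|\xi|\le\xi_0$, with $\xi_0>0$ fixed. Put $\varrho(t,\xi)=|Ee^{(t+i\xi)Z}|e^{-\Lambda(t)}$. Using the indices in $[r/3,2r/3]$, we get, locally uniformly in $\xi$,
$$r^{-1}\log|\varphi_r(\xi)|\le-\int_{1/3}^{2/3}\big(1-\varrho(\tau g(z),\xi\tau g(z))\big)dz+o(1).$$
The integral is continuous in $\xi$ and positive for $\xi\ne0$. Under (SM), positivity is the nonlattice assumption. Under (LM), the set $\{\xi:\varrho(t,\xi)=1\}$ is countable and independent of $t$, while $g$ is strictly concave on $(0,1)$. So the integrand is positive almost everywhere.

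Thus $\varphi_r$ is exponentially small on compact sets avoiding $0$. Fourier inversion gives $\varsigma E_vf(V_{\rm out}-y_r)\to(2\pi)^{-1/2}\int f$ for continuous integrable $f$ with compactly supported Fourier transform. Sandwiching the indicator of $[y,y']$ between such functions proves (6).

*Conclusion.* Condition on the innovations in $U$ and apply (6). Its left side is bounded uniformly in $y_r$, by Berry–Esseen. It follows that on every strip $[-C_0,C_0]\times\mathbb R$, the measures $\varsigma P_v((V,M_{\rm in})\in\cdot)$ converge weakly to $(2\pi)^{-1/2}dy\otimes\operatorname{law}(M_\infty)$. Lemma 4, applied to $N_{\rm out}$ with $F(z)=z$, lets us replace $M_{\rm in}$ by $M$.

Convexity gives $M\le N+C$. Hence $e^{-V}\le Ce^{-|V|}e^{2N}$ on $\{V+M>0\}$. By Lemmas 4 and 5, the region $|V|>C_0$ contributes at most $Ce^{-C_0}/\varsigma$. Let $C_0\to\infty$ and use $\int_{-M}^\infty e^{-y}dy=e^M$. ∎

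**Lemma 8.** *Suppose $\Delta\to\infty$, and put $v=\theta w_r$ and $\kappa_i=\Lambda''(\tau g(i))$ for $i=0,1$. Under $P_v$, the field $L(\theta w_{(\lfloor s\Delta\rfloor,r+\lfloor t\Delta\rfloor]})-L(v)$ converges weakly, for the locally uniform topology, to*
$$W(s,t)=\sqrt{\kappa_1}B_H^1(t)-\sqrt{\kappa_0}B_H^0(s)-\tfrac12(\kappa_1|t|^{2H}+\kappa_0|s|^{2H}),$$
*where $B_H^0,B_H^1$ are independent two-sided fractional Brownian motions.*

*Proof.* By (W3), only innovations within $o(r)$ of the two endpoints contribute to the centred field. Their variances tend uniformly to $\kappa_0$ and $\kappa_1$. This is clear if $\tau=0$, and follows from uniform convergence in (W1) otherwise. Regular variation of $\sigma$ now gives convergence of covariances.

The coefficients are $O(\Delta^{-1/2})$, so Lyapunov's central limit theorem applies. Tightness follows from (5). Finally, the mean at $I$ is
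$$-\big[K(\theta w_I)-K(v)-\langle\theta w_I-v,\Lambda'(v)\rangle\big].$$
By Taylor's formula this is minus half the variance, up to $O(\Delta^{-1/2})$. ∎

## 6. Proof of Theorem 2

### Step 1. The exponent

By (W1), $n^{-1}K_n(t/\Psi_n)=\int\Lambda(tg_n)$ converges to $\Lambda_g(t)$ together with its first two derivatives. The convergence is uniform near $0$, and locally uniform on $\mathbb R$ if $x>0$. The equation $\Lambda_g'(\tau)=x$ has a solution; under (LM) this is because $\int g=\infty$. Hence $\theta_n\Psi_n\to\tau$.

If $x>0$, then $J_n\sim n\Lambda_g^*(x)$. If $x=0$, then $\theta_n\sim a_n/\sigma_n^2$ and $J_n\sim a_n^2/(2\sigma_n^2)=o(n)$. In all cases
$$J_n\asymp\theta_n^2K_n''(\theta_n)\asymp\theta_n^2\sigma_n^2,$$
and these sequences are regularly varying of index $\nu$. Also $\Delta_n$ is regularly varying of index $1-\nu/(2H)$. Therefore $\lambda_ne^{J_n}$ is regularly varying, and
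$$-\log\lambda_n=J_n+(\chi+o(1))\log J_n.\tag{7}$$
Moreover, $J_n\Delta_n/n$ tends to $\infty$, $1/2$ and $\Lambda^*(x)$ in Cases 1, 2 and 3 respectively.

Put $J_n(\theta)=\theta a_n-K_n(\theta)$. Then $I$ is strange exactly when $L(\theta w_I)>J_{|I|}(\theta)$. We claim that
$$J_{n+1}(\theta)-J_n(\theta)\sim\nu J_r/r\qquad\text{if }n\sim r,\ \theta\sim\theta_r.\tag{8}$$

Locally uniformly in $y>0$, we have $\theta a_{\lfloor ry\rfloor}/J_r\to c_*y^\omega$ for a constant $c_*$, and $K_{\lfloor ry\rfloor}(\theta)/J_r\to f(y)$. Here $f(y)=y^{2H}$ if $x=0$, and $f(y)=y\Lambda_g(\tau y^{H-1/2})/\Lambda_g^*(x)$ otherwise. Since $J_n(\theta)\le J_n$, we have $c_*y^\omega-f(y)\le y^\nu$, with equality at $y=1$. Thus $c_*\omega-f'(1)=\nu$.

By hypothesis, $\theta(a_{n+1}-a_n)\sim c_*\omega J_r/r$. For the increments of $K_n$, use stationarity and the four segments $(0,n+1]$, $(0,n]$, $(1,n+1]$, $(1,n]$. This gives
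$$K_{n+1}(\theta)-2K_n(\theta)+K_{n-1}(\theta)=\theta^2\sum_j\phi_{1-j}\phi_{n+1-j}\Lambda''(\zeta_j),\qquad|\zeta_j|\le C\theta\Psi_r.\tag{9}$$
By (W5), $K_{n+1}(\theta)-K_n(\theta)$ therefore differs from its average over $[n,n+\varepsilon r]$ by at most $(C\varepsilon+o(1))J_r/r$. Letting $r\to\infty$ and then $\varepsilon\to0$ shows that it equals $(f'(1)+o(1))J_r/r$. This proves (8).

Using (8) with $\theta=\theta_n$ and with $\theta=\theta_{n+1}$ gives
$$J_{n+1}-J_n\sim\nu J_n/n=O(1).\tag{10}$$
Since (8) holds along all sequences $n\sim r$, there is also $\delta\in(0,1)$ such that, for large $r$,
$$J_n(\theta_r)\ge J_r+cJ_r(n-r)/r\qquad(r\le n\le(1+\delta)r).\tag{11}$$

### Step 2. The rate of clusters

Write $\theta=\theta_r$, $\Delta=\Delta_r$ and $q=e^{-J_r}/(\theta\sqrt{2\pi K_r''(\theta)})$. In this step, lengths are restricted to $[r,\ell]$, for any $\ell\in[(1+\delta/3)r,(1+\delta)r]$. The estimates remain valid if all thresholds $a_n$ are shifted by $O(1/r)$.

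Let $G_{ij}$ be the event that some strange segment has right endpoint in $r+[i\Delta,(i+1)\Delta)$ and length in $r+[j\Delta,(j+1)\Delta)$. Let $G_i=\bigcup_{j\ge0}G_{ij}$. Anchor each cell at its smallest right endpoint and length.

By (11) we may take $\beta=J_r+cj-o(1)$ in Lemma 6. With (W4) and (W2), this gives
$$P(G_{ij})\le Cqe^{-cj},\qquad P(G_i\cap G_{i'})\le Cq\big(e^{-c\sqrt{|i-i'|}}+e^{-cJ_r}\big).\tag{12}$$

Fix integers $T,B$, and apply Lemma 7 to the union of the cells with $0\le i<T$ and $j<B$. By (8), the threshold at $(s,t)$ exceeds $J_r$ by $(1+o(1))(t-s)\nu J_r\Delta/r$.

* In Case 2, Lemma 8 gives the limit field $Y$.
* In Case 3, the tilts of $Z_{r+j}$ and $Z_j$ tend to $\tau\Phi(-j)$ and $\tau(1-\Phi(-j))$, and $a_{n+1}-a_n\to x$. Summability of $\phi$ again gives the limit $Y$.
* In Case 1, $J_r\Delta/r\to\infty$. By the tightness in Lemma 8, the maximum converges to that of $W$ on the diagonal. We set $Y(t,t)=W(t,t)$, and $Y=-\infty$ off the diagonal.

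Let $B\to\infty$, using (12). In all cases,
$$P(G_0\cup\dots\cup G_{T-1})\sim q\,\mathcal E(T),\qquad1\le\mathcal E(T)\le CT.$$

Now let $k\to\infty$ at most polynomially in $r$, and divide $G_0,\dots,G_{k-1}$ into groups of $T$. By (12), intersections between different groups have total probability at most $(C/T+o(1))kq$, with $C$ independent of $T$. Bonferroni's inequalities show that all limit points of $P(\bigcup_{i<k}G_i)/(kq)$ lie in
$$\big[(\mathcal E(T)-C)/T,\ \mathcal E(T)/T\big].$$
Hence this ratio and $\mathcal E(T)/T$ converge to the same finite limit. The limit is positive, by (12) and the inequality $P(\bigcup G_i)\ge(\sum P(G_i))^2/\sum_{i,i'} P(G_i\cap G_{i'})$. In Case 1, self-similarity identifies it with the stated $\mathcal C$, since $g(0)=p_+$ and $g(1)=p_-$.

We conclude that, for any interval $Q$ with $|Q|\asymp r^2$,
$$P(\text{a strange segment with length in }[r,\ell]\text{ ends in }Q)\sim\lambda_r|Q|.\tag{13}$$

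### Step 3. Poisson approximation

Use the truncation (3) with $N=r$ and $B=1$. For $k\ge1$ let $Q_k=(kr^2,(k+1)r^2-r]$. Let $E_k$ be the event that $S'_I>a_{|I|}+1/r$ for some $I$ ending in $Q_k$ with length in $[r,(1+\delta)r]$.

All time horizons below are $e^{O(r)}$. So, outside an event of probability $O(e^{-cr^2})$, all relevant truncation errors are below $1/r$. By (13), $P(E_k)\sim r^2\lambda_r$. Lemma 6 for single segments and (W4) give
$$P(E_k\cap E_{k'})\le e^{-(1+c)J_r}\qquad(k\ne k').$$

We use the Chen–Stein bound [AGG89, Theorem 1] in the following form. Suppose each event is independent of the family of events outside its neighbourhood. Then the probability that no event occurs differs from $\exp(-\sum P(E_k))$ by at most
$$\sum P(E_k)P(E_{k'})+\sum_{k\ne k'}P(E_k\cap E_{k'}),$$
where both sums run over neighbouring pairs.

Here two events are neighbours if they share an innovation, so each has $r^{O(1)}$ neighbours. For the blocks in $(0,m]$, the error is thus at most
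$$me^{-(1+c_0)J_r}\tag{14}$$
for some $c_0>0$. Uniformly for $r^3\le m\le J_r/\lambda_r$, we obtain
$$P(T_r>m)\le e^{-(1+o(1))\lambda_rm}+e^{-cJ_r}.\tag{15}$$

Conversely, let $\tilde E_k$ be the event that a strange segment of any length at least $r$ ends in $(kr^2,(k+1)r^2]$. By Chernoff's bound and regular variation, lengths above $(1+\delta)r$ contribute at most
$$r^2\sum_{n>(1+\delta)r}e^{-J_n}\le e^{-(1+c)J_r}.$$
So $P(\tilde E_k)\sim r^2\lambda_r$ and $P(\tilde E_k\setminus E_k)=o(r^2\lambda_r)$. In the same range of $m$,
$$P(T_r\le m)\le2\lambda_rm,\qquad P(T_r>m)\ge e^{-(1+o(1))\lambda_rm}-o(\lambda_rm)-e^{-cJ_r}.\tag{16}$$
Part (a) follows from (15) and (16).

If $x=0$, then (10) gives $\lambda_{r+1}/\lambda_r\to1$, so $m\lambda_{r(m)}\to1$ and $J_{r(m)}\sim\log m$. For integers $r=r(m)(1+(y+o(1))/(\nu\log m))$, (10) also gives $m\lambda_r\to e^{-y}$. Since $\{R_m<r\}=\{T_r>m\}$, part (c) follows from (a).

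### Step 4. The strong laws

Let $r_k$ be the first $r$ with $J_r\ge k$. By (10), $J_r=k+O(1)$ and $\lambda_r\asymp\lambda_{r_k}$ for $r_k\le r\le r_{k+1}$. By (15) and (16), the probabilities of
$$\lambda_{r_k}T_{r_k}>2\log k\qquad\text{and}\qquad\lambda_{r_k}T_{r_k}\le k^{-1-\varepsilon}$$
are summable. Since $T_r$ is monotone, almost surely
$$cJ_r^{-1-\varepsilon}\le\lambda_rT_r\le C\log J_r\quad\text{for all large }r.$$
Events whose probabilities tend to $1$ occur infinitely often almost surely. So (a) shows that $\limsup\log(\lambda_rT_r)/\log J_r=0$.

It remains to show that the corresponding lower limit is at most $-1$. Choose $\delta'\in(0,\delta/3]$ with $(1+\delta')^\nu<1+c_0$. By (10), there are at least $cJ_r$ lengths $n_1<n_2<\cdots$ in $[r,(1+\delta')r]$ with $\lambda_{n_{i+1}}\le\lambda_{n_i}/2$. Put $m_i=J_r^{-1+\varepsilon}/\lambda_{n_i}$. The intervals $(m_i/2,m_i]$ are disjoint.

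For each block $Q_k\subset(m_i/2,m_i]$, shrink $E_k$ by allowing only lengths in $[n_i,(1+\delta)r]$. By (13) with $n_i$ in place of $r$, the probabilities of these events add up to at least $cJ_r^\varepsilon\to\infty$. The error bound (14) remains valid, and tends to $0$ by the choice of $\delta'$.

So with probability tending to $1$, some $i$ has $\lambda_{n_i}T_{n_i}\le J_r^{-1+\varepsilon}$. The lower limit is therefore $-1$ almost surely. Together with (7), this proves the statements about $T_r$.

For $R_m$, the relation $T_{R_m}\le m<T_{R_m+1}$ and (10) give the two outer bounds. They are attained along subsequences of $m=T_r$ and of $m=T_r-1$. ∎

## 7. Proof of Theorem 3

Put $D_n(\vartheta)=\vartheta(u+\mu n)-K_n(\vartheta)$ and $D_n=\sup_\vartheta D_n(\vartheta)$. Write $D=D(u)$ and $\Delta=\Delta(u)$.

### Step 1. Localisation

By (4) and (W2),
$$D_n\ge c\min\{(u+\mu n)^2/\sigma_n^2,\ (u+\mu n)/\Psi_n\}.$$
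For $n/u$ in compact subsets of $(0,\infty)$, we have $D_n\sim(u+\mu n)^2/(2\sigma_n^2)$ uniformly. The function $(1+\mu y)^2/y^{2H}$ has its unique minimum at $y=H/(\mu(1-H))$. Hence a minimiser $r$ of $D_n$ satisfies
$$r\sim n_u,\qquad D\sim\frac{\mu^2r^2}{2H^2\sigma_r^2}=u^{2-2H+o(1)}.$$

The same estimates give $\sum_{|n-r|>\varepsilon r}e^{-D_n}\le e^{-(1+c_\varepsilon)D}$ for each $\varepsilon>0$ and large $u$. Choose $\varepsilon_u\to0$ so slowly that $\varepsilon_u\sqrt D\to\infty$ and this sum is $o(u^{-2}e^{-D})$. By Chernoff's bound, we may restrict to the window $|n-r|\le\varepsilon_ur$.

### Step 2. The exponent in the window

Put $\theta=\mu r/(H\sigma_r^2)$, so that $\theta\Psi_r\to0$ and $\theta\sigma_\Delta\to1$. In this section $\theta_n$ denotes the maximiser of $D_n(\cdot)$. For $n\sim r$ and $\vartheta\sim\theta$, we have $\theta_n\sim\theta$ and $K_n''(\vartheta)\sim\sigma_r^2$.

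The derivative of $w\mapsto w\Lambda'(\vartheta w)-\vartheta w^2$ is $O(\vartheta^2w^2)$. So (W5) gives
$$K'_{n+1}(\vartheta)-K_n'(\vartheta)=\vartheta(\sigma_{n+1}^2-\sigma_n^2)+O\Big(\theta^2\Psi_r\sum_{k=0}^{n}\bar\gamma(k)\Big)\to2\mu.$$
Hence $D'_{n\pm1}(\theta_n)\to\mp\mu$. It follows that
$$|\theta_{n+1}-\theta_n|=O(\theta/r),\qquad D_{n\pm1}-D_{n\pm1}(\theta_n)\sim\frac{\mu^2}{2\sigma_r^2}.\tag{17}$$
By (9) and (W5),
$$D_{n+1}(\vartheta)-2D_n(\vartheta)+D_{n-1}(\vartheta)\sim-\theta^2\gamma(r)\sim-\frac{2H-1}H\,\frac{\mu^2}{\sigma_r^2}.\tag{18}$$
Combining (17) and (18) gives
$$D_{n+1}-2D_n+D_{n-1}\sim2H(1-H)D/r^2.$$

Since $r$ is a minimiser, the first differences at $r$ are $O(D/r^2)$. Put $y_n=(n-r)\sqrt D/r$. Summing twice gives
$$D_n=D+H(1-H)y_n^2+o(1+y_n^2).$$

Let $\zeta=\Delta\sqrt D/r$. Then $\zeta\asymp\Delta\sigma_r/(r\sigma_\Delta)\to0$, because $H<1$. For fixed $T$ and $0\le k\le T\Delta$, the preceding difference estimates give
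$$|D_{n+k}(\theta_n)-D_n|\le CDk(k+|n-r|)/r^2=O(\zeta^2+\zeta|y_n|).$$
Therefore, uniformly in the window,
$$D_{n+k}(\theta_n)=D+H(1-H)y_n^2+o(1+y_n^2).\tag{19}$$

### Step 3. The double sum

For $n_i=r+i\Delta$ in the window, let $G_i$ be the event that $S_n>u+\mu n$ for some $n\in[n_i,n_i+\Delta)$. Give this cell the parameter $\theta_{n_i}$. For two anchors at distance $k=|n-n'|\ge\Delta$, (17) gives
$$\|\theta_nw_n-\theta_{n'}w_{n'}\|\ge\theta_{n'}\sigma_k-C\theta\sigma_rk/r\ge c\theta\sigma_k,$$
since $k=o(r)$ and $H<1$. Put $q=e^{-D}/\sqrt{4\pi D}$. Lemma 6 and (19) yield
$$P(G_i\cap G_{i'})\le Cq\exp\big(-c\zeta^2i^2-c\sqrt{|i-i'|}\big).\tag{20}$$

Apply Lemmas 7 and 8 with anchor $(0,n_i]$, $s=0$, $\tau=0$ and $\varsigma^2\sim2D$. Uniformly for bounded $\zeta i$,
$$P(G_i\cup\dots\cup G_{i+T-1})\sim q\,e^{-H(1-H)\zeta^2i^2}\,\mathcal E_0(T),$$
where $\mathcal E_0(T)=E\sup_{0\le t\le T}e^{B_H(t)-t^{2H}/2}$.

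Divide the cells into consecutive groups of $T$. The case $i=i'$ of (20) provides domination, so the sum of the group probabilities is asymptotic to
$$\frac q\zeta\,\frac{\mathcal E_0(T)}T\sqrt{\frac\pi{H(1-H)}}.$$
By (20), intersections between different groups contribute at most $Cq/(\zeta T)$ for large $u$, with $C$ independent of $T$. Apply Bonferroni's inequalities, and let $u\to\infty$ and then $T\to\infty$. By self-similarity, $\mathcal E_0(T)/T\to2^{-1/(2H)}\mathcal H$. Finally,
$$\frac{q\sqrt\pi}\zeta=\frac{r\,e^{-D}}{2\Delta D},$$
which gives the stated formula. ∎

**Remark.** We have $K_n(\theta)=\theta^2\sigma_n^2/2+O(n\theta^3\Psi_n^3)$ in the relevant range. So $D(u)$ differs from its value for Gaussian innovations by $O(u/\Psi_u^3)$. If $\alpha<2/3$, this tends to $0$, and the ruin probability is asymptotically equal to the Gaussian one.
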